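\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defn}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ch}{\mathfrak{c}}
\newcommand{\p}{\partial}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}

\title{Canonical Factorization in Quaternionic Hardy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

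\begin{document}
\maketitle

\begin{abstract}
We prove that every nonzero function in the quaternionic Hardy space $H^p(\B)$, $0<p\le+\infty$, is the regular product of an outer function, a singular function and a Blaschke product. The order of the factors can be prescribed, and the normalized factors are unique. We also obtain the counterparts of the classical integral formulas for outer and singular functions, with uniquely determined parameters. Outer functions correspond to the elements of $L^1((0,\pi),\HH)$, while a singular function may carry a rectifiable path in $\rr^3$ where its complex counterpart has a point mass. The outcome is a one-to-one parametrization of every space $H^p(\B)$, and of the whole Nevanlinna class.
\end{abstract}

\section{Introduction}

Slice regular functions, due to Gentili and Struppa \cite{GS}, play over the quaternions $\HH$ the role that holomorphic functions play over $\C$; our general reference is \cite{GSS}. We write $\B$ for the open unit ball of $\HH$, $\s$ for the unit sphere of $\IIm\HH\cong\rr^3$, and $L_I=\rr+\rr I$ for $I\in\s$. On $\B$ the (slice) regular functions are the sums of convergent series $\sum_{n\ge0}q^na_n$ with $a_n\in\HH$. Their Hardy spaces were defined for all exponents by de Fabritiis, Gentili and Sarfatti \cite{dFGS}.

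\begin{defn}
For $0<p<+\infty$, the space $H^p(\B)$ consists of the regular functions on $\B$ with
\[
\|f\|_p=\sup_{I\in\s}\lim_{r\to1^-}\Big(\frac1{2\pi}\int_{-\pi}^{\pi}|f(re^{I\theta})|^pd\theta\Big)^{1/p}<+\infty .
\]
The space $H^\infty(\B)$ consists of the bounded regular functions.
\end{defn}

The classical factorization theorem for $H^p(\D)$ has two parts. First, a nonzero function splits uniquely into an outer, a singular and a Blaschke factor. Second, these factors are given by explicit formulas, in terms of an integrable function, a singular measure and a sequence of points.

In \cite{dFGS} a splitting $f=E*S*B$ is obtained for those $f\in H^p(\B)$ that preserve a slice $L_I$. Monguzzi and Sarfatti \cite{MS} later proved the inner-outer factorization of an arbitrary $f\in H^2(\B)$. Monguzzi, Sarfatti and Seco \cite[Section 4]{MSS} showed that a bounded $f$ is outer exactly when its symmetrization $f^s$ is. They left the unbounded case open, and pointed out that the theory lacks an analogue of the integral formula for outer functions.

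Here we prove both parts of the classical theorem, for all $p$ and all $f$. In Section \ref{outer} we describe the possible boundary moduli and remove the boundedness assumption from the criterion of \cite{MSS}. Section \ref{blaschke} deals with Blaschke products. Section \ref{integrals} is the core of the paper. To a \emph{chain} $\ch$, that is, a path $\gamma:[0,L]\to\IIm\HH$ together with a nondecreasing angle $\vartheta(t)\in[0,\pi]$, we attach a product integral $W[\ch]$. We prove that $\ch\mapsto W[\ch]$ is a bijection from the \emph{reduced} chains onto the functions of the Nevanlinna class with $W^s=1$ and $W(0)=1$.

The main results are Theorems \ref{ESB}, \ref{zerofree} and \ref{main} in Section \ref{factorization}. The first gives existence and uniqueness of the factorization $E*S*B$ in each of the six possible orders. By the other two, a nonzero function of the Nevanlinna class can be written in exactly one way as
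\[
f(q)=\exp\Big(\int_0^\pi\frac{1-q^2}{1-2q\cos\theta+q^2}\,d\mu(\theta)\Big)\,\big(W[\ch]*B\big)(q)\,u ,
\]
where $\mu$ is a finite real measure, $\ch$ is a reduced chain, $B$ is a Blaschke product and $|u|=1$. Let $\lambda$ be the image of the arc length of $\gamma$ under $\vartheta$. Then
\[
f\in H^p(\B)\iff(\mu+\lambda)_{\sing}\le0\ \text{ and }\ e^{\pi(\mu'+\lambda')}\in L^p(0,\pi).
\]
When $B=1$, the function $f$ is outer if and only if $\mu$ and $\lambda$ are absolutely continuous, and it is singular if and only if $\mu$ is singular and $\lambda\le-\mu$.

We use the standard representation of quaternions by $2\times2$ complex matrices, recently applied to related questions in \cite{CPSW,GK}. Sections \ref{outer} and \ref{blaschke} adapt familiar arguments for matrix functions \cite{WM,Po,KK}; quaternionic Blaschke products go back to \cite{ACS1}. Multiplicative integrals for bounded matrix functions are due to Potapov \cite{Po} and Ginzburg \cite{Gi}, see also \cite{Ro}, and our existence proof follows Potapov's approximation scheme. Their formulas do not restrict directly to regular functions, for which the points $e^{i\theta}$ and $e^{-i\theta}$ must be treated together. Moreover, in the matrix case uniqueness holds for the continuous part (Ginzburg) but can fail at point masses, where it is governed by the Brodskii--Kisilevskii criterion, see \cite{AD}.

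Our uniqueness theorem includes point masses. It uses the tree-like paths of Hambly and Lyons \cite{HL}. The idea that reduced paths form a real tree appears in \cite{BGLY}, and the idea that growth rates in $SL_2$ produce a real tree appears in \cite{MoSh}. The equality $L=\tau(W)$ in Proposition \ref{constant} is closely related to the problem of recovering the length of a path from its signature, for which see \cite{HL,BG,Me}; we claim no priority for it, and we prove it directly.

\section{Preliminaries}

For $f=\sum q^na_n$ and $g=\sum q^nb_n$ regular on $\B$, one sets
\[
f*g=\sum_nq^n\sum_{k\le n}a_kb_{n-k},\qquad f^c=\sum_nq^n\overline{a_n},\qquad f^s=f*f^c=f^c*f .
\]
Then $(f*g)^c=g^c*f^c$, and $f^s=|f|^2$ on $(-1,1)$. If $f(a)=0$, then $f=(q-a)*g$ with $g$ regular on $\B$ \cite[Chapter 3]{GSS}. We identify $L_i$ with $\C$, and denote its unit disc and unit circle by $\D$ and $\T$. Functions with real coefficients, such as $f^s$, are called \emph{slice preserving}. They commute with all regular functions, and we identify them with their restrictions to $\D$. We call $f$ \emph{normalized} if its first nonzero coefficient is a positive real number.

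For $a,b\in\C$ and $f=\sum q^na_n$ put
\[
\chi(a+bj)=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad \hat f(z)=\sum_{n\ge0}z^n\chi(a_n)\quad(z\in\D).
\]
We write $A^\dagger$, $\adj A$ and $\|A\|$ for the adjoint, the adjugate and the operator norm of a $2\times2$ matrix; note that $\|\adj A\|=\|A\|$. The map $\chi$ is an isometric homomorphism of real algebras, and $\chi(\bar x)=\chi(x)^\dagger=\adj\chi(x)$. Its image is the fixed set of $A\mapsto A^\sharp=\chi(j)\overline A\chi(j)^{-1}$.

\begin{lem}\label{model}
The map $f\mapsto\hat f$ is an isomorphism from the algebra of regular functions on $\B$ onto the algebra of holomorphic $2\times2$ matrix functions on $\D$ with $A(\bar z)=A(z)^\sharp$. One has $\widehat{f^c}=\adj\hat f$ and $\det\hat f=f^s$. If $x=a+bj$ has modulus $1$ and $\xi$ is the row $(a,b)$, then
\begin{equation}\label{modulus}
|f(x^{-1}zx)|=|\xi\hat f(z)| .
\end{equation}
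Consequently
\begin{equation}\label{maxmin}
\max_{I\in\s}|f(re^{I\theta})|=\|\hat f(re^{i\theta})\|,\qquad
\max_{I\in\s}|f(re^{I\theta})|\,\min_{I\in\s}|f(re^{I\theta})|=|f^s(re^{i\theta})| .
\end{equation}
\end{lem}
\begin{proof}
The algebraic statements follow by comparing coefficients. The row $\xi\hat f(z)$ represents the quaternion $\sum z^nxa_n=xf(x^{-1}zx)$, which gives \eqref{modulus}. Since $x^{-1}ix$ runs through $\s$, the maximum and the minimum in \eqref{maxmin} are the singular values of $\hat f(re^{i\theta})$.
\end{proof}

We need some classical facts \cite[Chapters 1 and 2]{Du}. The Nevanlinna class $N$ and the Smirnov class $N^+$ are the rings of quotients $g/h$, where $g,h\in H^\infty(\D)$ and $h$ is zero-free, respectively outer. The outer functions are the units of $N^+$. By Smirnov's theorem, $H^p(\D)$ consists of the functions of $N^+$ whose boundary values lie in $L^p(\T)$, and the norm can be computed on $\T$.

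For $\theta\in[0,\pi]$ consider the slice preserving functions
\[
C_\theta(q)=\frac{1-q^2}{1-2q\cos\theta+q^2},\qquad D_\theta(q)=\frac{2q\sin\theta}{1-2q\cos\theta+q^2}.
\]
On $\D$, the Herglotz kernel $k_\theta(z)=(e^{i\theta}+z)/(e^{i\theta}-z)$ satisfies $k_{\pm\theta}=C_\theta\mp iD_\theta$. It has positive real part, so
\begin{equation}\label{CD}
|\IIm D_\theta(z)|\le\RRe C_\theta(z).
\end{equation}
For a finite real measure $\mu=\mu'd\theta+\mu_{\sing}$ on $[0,\pi]$ we set
\[
e_\mu=\exp\int_{[0,\pi]}C_\theta\,d\mu(\theta),\qquad P[\mu](z)=\log|e_\mu(z)|=\int_{[0,\pi]}\RRe C_\theta(z)\,d\mu(\theta).
\]
Thus $P[\mu]$ is the Poisson integral of the symmetric measure on $\T$ that folds to $\mu$. The classical theory therefore gives the following.
\begin{itemize}
\item The map $\mu\mapsto e_\mu$ is a bijection onto the zero-free functions of $N$ that have real coefficients and are positive at $0$. One has $|e_\mu(e^{\pm i\theta})|=e^{\pi\mu'(\theta)}$ almost everywhere. Moreover $e_\mu\in N^+$ if and only if $\mu_{\sing}\le0$, and $e_\mu$ is outer if and only if $\mu_{\sing}=0$.
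\item The nonnegative harmonic functions invariant under $z\mapsto\bar z$ are the $P[\mu]$ with $\mu\ge0$. The measures $\pi^{-1}P[\mu](re^{i\theta})d\theta$ on $[0,\pi]$ converge weak$^*$ to $\mu$ as $r\to1^-$. In particular $P[\mu]\le P[\sigma]$ if and only if $\mu\le\sigma$.
\end{itemize}

Finally we recall the matrix spectral factorization theorem and a description of real trees.

\begin{teo}[Wiener--Masani \cite{WM}]\label{WM}
Let $H$ be an integrable, positive definite matrix function on $\T$ with $\log\det H\in L^1(\T)$. There is exactly one matrix function $A$ with entries in $H^2(\D)$ such that $\det A$ is outer, $A(0)$ is positive definite and $AA^\dagger=H$ almost everywhere on $\T$.
\end{teo}

A \emph{real tree} is a metric space in which any two points are joined by a unique arc, this arc being isometric to an interval. The three arcs joining three points of a real tree in pairs have a common point, called their median.

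\begin{teo}[see {\cite[Chapter 2]{Ch}}]\label{fourpoint}
A geodesic metric space is a real tree if, for all points $x_0,\dots,x_3$, the distances $d_{kl}=d(x_k,x_l)$ satisfy $d_{02}+d_{13}\le\max\{d_{01}+d_{23},\,d_{03}+d_{12}\}$.
\end{teo}

\section{Boundary values and outer functions}\label{outer}

It is convenient to work in two algebras that contain all the Hardy spaces.

\begin{defn}
A regular function $f$ belongs to the \emph{Nevanlinna class} $N(\B)$, respectively to the \emph{Smirnov class} $N^+(\B)$, if the entries of $\hat f$ belong to $N$, respectively to $N^+$.
\end{defn}

Both classes are closed under the $*$-product and under $f\mapsto f^c$. A regular function $f$ is in $N(\B)$, respectively $N^+(\B)$, if and only if $|\phi f|\le1$ for some bounded, normalized, slice preserving $\phi$ that is zero-free, respectively outer. Indeed, if $h$ is a common denominator of the entries, we can take for $\phi$ a small positive multiple of $h(z)\overline{h(\bar z)}$.

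For $f\in N(\B)$ the matrix $\hat f$ has radial limits almost everywhere on $\T$, which we still denote by $\hat f$. By the proof of Lemma \ref{model}, the radial limit $\tilde f$ of $f$ then exists at all points of almost every sphere $\{e^{I\theta}:I\in\s\}$, and \eqref{modulus}, \eqref{maxmin} hold there. Hence $|\tilde f|=|\tilde g|$ almost everywhere on $\p\B$ if and only if $\hat f\hat f^\dagger=\hat g\hat g^\dagger$ almost everywhere on $\T$, and in that case the moduli agree on the whole of almost every sphere.

By \cite[Sections 3 and 4]{dFGS}, $f\in H^p(\B)$ if and only if the entries of $\hat f$ are in $H^p(\D)$, and then $\|f\|_p$ is the supremum of the $L^p$ norms of $\tilde f$ on the circles $\p\B\cap L_I$. Smirnov's theorem gives
\begin{equation}\label{smirnov}
f\in H^p(\B)\iff f\in N^+(\B)\ \text{ and }\ \|\hat f\|\in L^p(\T)\qquad(0<p\le+\infty).
\end{equation}

\begin{defn}
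A regular function $U$ is \emph{inner} if $|U|\le1$ on $\B$ and $|\tilde U|=1$ almost everywhere. It is \emph{singular} if in addition it has no zeros. A nonzero $E\in N^+(\B)$ is \emph{outer} if $|g|\le|E|$ on $\B$ for every $g\in N^+(\B)$ with $|\tilde g|=|\tilde E|$ almost everywhere.
\end{defn}

If $E\in H^p(\B)$, every competitor $g$ is in $H^p(\B)$ by \eqref{smirnov}. So this definition extends those of \cite{dFGS} and \cite{MS}, which are stated in $H^1(\B)$ and $H^2(\B)$.

\begin{oss}\label{rigid}
We will use three simple facts repeatedly.
\begin{enumerate}
\item A function $U\in N^+(\B)$ is inner if and only if $\hat U$ is unitary almost everywhere on $\T$. To see that $|U|\le1$, apply Smirnov's theorem to $\xi\hat U\eta$, with $\xi$ a unit row and $\eta$ a unit column.
\item If $|U|\le1$ on $\B$, then $U$ is inner if and only if $U^s$ is, by \eqref{maxmin}.
\item If $|U|\le1$ on $\B$ and $U^s(0)=|U(0)|^2=1$, then $U$ is constant, since its coefficients satisfy $\sum|a_n|^2\le1$.
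\end{enumerate}
\end{oss}

We first determine which functions occur as boundary moduli.

\begin{teo}\label{szego}
Let $w\ge0$ be measurable on $\p\B$. There is a nonzero $f\in N^+(\B)$ with $|\tilde f|=w$ almost everywhere if and only if
\[
w(e^{I\theta})^2=c(\theta)+\langle v(\theta),I\rangle\qquad\text{for almost every }(\theta,I)\in(0,\pi)\times\s,
\]
where $c:(0,\pi)\to\rr$ and $v:(0,\pi)\to\IIm\HH$ are measurable, $c>|v|$ and $\log(c\pm|v|)\in L^1(0,\pi)$. In this case $f$ can be chosen with $f^s$ outer and $f(0)>0$.
\end{teo}
\begin{proof}
Every Hermitian $2\times2$ matrix has the form $H=c-i\chi(v)$ with $c\in\rr$ and $v\in\IIm\HH$, and its eigenvalues are $c\pm|v|$. With $x,\xi$ as in Lemma \ref{model}, $\xi\chi(v)\xi^\dagger$ is the upper left entry of $\chi(xv\bar x)$. Therefore
\begin{equation}\label{affine}
\xi H\xi^\dagger=c+\langle v,x^{-1}ix\rangle .
\end{equation}
Given $f$, apply this to $H=\hat f\hat f^\dagger$ at $e^{i\theta}$. The functions $\log(c\pm|v|)$ have integrable positive parts, and their sum $2\log|f^s|$ is integrable. So both are integrable.

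Conversely, put $H(e^{\pm i\theta})=c(\theta)\mp i\chi(v(\theta))$, so that $H(\bar z)=H(z)^\sharp$. Let $\phi$ be the slice preserving outer function with $\phi(0)>0$ and $|\phi(e^{\pm i\theta})|^2=c(\theta)+|v(\theta)|$. Theorem \ref{WM} applies to the bounded function $H/|\phi|^2$ and gives a factor $A$. The function $A(\bar z)^\sharp$ has the same properties as $A$, so the two coincide. Hence $A=\hat g$ with $g\in H^2(\B)$ and $g(0)>0$. By \eqref{modulus} and \eqref{affine}, $f=\phi g$ is the required function.
\end{proof}

\begin{pro}\label{EU}
Every nonzero $f\in N^+(\B)$ can be written as $f=E*U$, with $E$ outer, $E(0)>0$ and $U$ inner. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is outer;
\item[(ii)] $f^s$ is an outer function on $\D$;
\item[(iii)] $f$ has a $*$-inverse in $N^+(\B)$.
\end{enumerate}
\end{pro}
\begin{proof}
Conditions (ii) and (iii) are equivalent because $(f*g)^s=f^sg^s$ and $f^{-*}=(f^s)^{-1}f^c$. Assume (iii), and let $g\in N^+(\B)$ satisfy $|\tilde g|=|\tilde f|$. Then $V=f^{-*}*g$ is in $N^+(\B)$ and $\hat V$ is unitary on $\T$, so $V$ is inner. Since $\hat g=\hat f\hat V$, formula \eqref{modulus} gives $|g|\le|f|$. Thus (i) holds.

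For an arbitrary $f$, Theorem \ref{szego} provides $E$ with $|\tilde E|=|\tilde f|$, $E^s$ outer and $E(0)>0$. By what we just proved, $E$ is outer and $U=E^{-*}*f$ is inner. If $f$ is outer, then $|E(0)|\le|f(0)|=|E(0)||U(0)|$. So $U$ is constant and (ii) holds.
\end{proof}

In particular $f$ is outer, inner or singular if and only if $f^c$ is.

\section{Blaschke products}\label{blaschke}

For $a\in\B$ let $M_a=(1-q\bar a)^{-*}*(a-q)\bar a/|a|$, with $M_0=q$. For $w\in\D$ let $m_w$ be the restriction of $M_w$ to $\D$, which is the classical Blaschke factor. For $I\in\s$, the matrix $\Pi_I=\frac12(1-i\chi(I))$ is the orthogonal projection onto the line where $\chi(I)$ acts as $i$, and $\Pi_{-I}=1-\Pi_I$. If $a=re^{I\theta}$ and $w=re^{i\theta}$ with $\theta\in[0,\pi]$, we say that $a$ lies on the sphere of $w$. In this case
\begin{equation}\label{Ma}
\hat M_a=m_w\Pi_I+m_{\bar w}\Pi_{-I},\qquad M_a^s=M_a*M_{\bar a}=m_wm_{\bar w}.
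\end{equation}

A \emph{Blaschke product} is an empty, finite or infinite product $B=M_{a_1}*M_{a_2}*\cdots$ with $\sum(1-|a_n|)<+\infty$. It converges locally uniformly, because $\|1-\hat M_a(z)\|\le(1-|a|)\frac{1+|z|}{1-|z|}$. It is normalized, $|B|\le1$, and $B^s$ is a classical Blaschke product. So $B$ is inner, by Remark \ref{rigid}.

Let $f\in N(\B)$ be nonzero. Since $f^s\ge0$ on $(-1,1)$, the zeros of $f^s$ in $\D$, counted with multiplicity, can be grouped in pairs $(w_n,\bar w_n)$ with $\IIm w_n\ge0$. They satisfy the Blaschke condition.

\begin{pro}\label{extract}
For any enumeration of these pairs there are points $a_n$ on the sphere of $w_n$ such that $f=B*h$, where $B=M_{a_1}*M_{a_2}*\cdots$ and $h\in N(\B)$ has no zeros. If $f$ is in $N^+(\B)$, or is inner, then the same holds for $h$.
\end{pro}
\begin{proof}
Multiplying by a function $\phi$ as in Section \ref{outer}, we may assume that $f_0=f$ is bounded. Suppose that $f_{n-1}$ is defined and that $f_{n-1}^s$ has the zeros $(w_k,\bar w_k)$, $k\ge n$. By \eqref{maxmin}, $f_{n-1}$ vanishes at a point $a_n$ on the sphere of $w_n$. Since $M_{a_n}$ is $q-a_n$ times a $*$-invertible function, $f_{n-1}=M_{a_n}*f_n$ with $f_n$ regular. The matrix $\hat M_{a_n}^{-1}$ is continuous near $\T$ and unitary on $\T$, so $\|f_n\|_\infty\le\|f\|_\infty$ by the maximum principle.

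Let $h$ be the last $f_n$, or a locally uniform limit of a subsequence. Then $h$ is bounded, $f=B*h$, and $h^s=f^s/B^s$ has no zeros. If $f$ is inner, $\hat h=\hat B^{-1}\hat f$ is unitary on $\T$.
\end{proof}

\begin{coro}\label{charB}
A normalized inner function $U$ is a Blaschke product if and only if $U^s$ is a classical Blaschke product. In that case the order of the spheres in the product can be prescribed, and $U^c$ is a Blaschke product too.
\end{coro}
\begin{proof}
If $U^s$ is a Blaschke product, the inner function $h$ given by Proposition \ref{extract} has $h^s=1$. So it is constant, and $h=1$ by normalization. The last claim follows from $(U^c)^s=U^s$.
\end{proof}

The factors of a Blaschke product are not unique, since $M_a*M_{\bar a}$ depends only on the sphere of $a$. As in the definition of spherical and isolated multiplicities \cite[Chapter 3]{GSS}, uniqueness is restored by excluding such pairs. We call a finite or infinite sequence $a_n=r_ne^{I_n\theta_n}$ in $\B\setminus\rr$, with $0<\theta_n<\pi$, \emph{reduced} if it satisfies the Blaschke condition, the pairs $(r_n,\theta_n)$ are nondecreasing in the lexicographic order, and $a_{n+1}\ne\bar a_n$ for all $n$.

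\begin{pro}\label{normalB}
The Blaschke products are exactly the functions $B=b\,M_{a_1}*M_{a_2}*\cdots$, where $b$ is a normalized classical Blaschke product with real coefficients and $(a_n)$ is reduced. Both $b$ and $(a_n)$ are determined by $B$.
\end{pro}
\begin{proof}
These functions are Blaschke products by Corollary \ref{charB}. Conversely, given $B$, form $b$ with the common zeros of the entries of $\hat B$, counted with multiplicity. Then $b$ has real coefficients, $B_1=B/b$ is a Blaschke product by Corollary \ref{charB}, and $\hat B_1(z)\neq0$ for all $z\in\D$. Write $B_1$ with its spheres in lexicographic order. A real $a_n$, or a pair $a_{n+1}=\bar a_n$, would give $\hat B_1$ a scalar factor with a zero. So the sequence is reduced.

For uniqueness, let $B_1$ be the product over any reduced sequence. Let $\IIm w>0$ and let $a_k,\dots,a_l$ be all the terms on the sphere of $w$. By \eqref{Ma},
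\[
\hat B_1(w)=X\,\Pi_{-I_k}\cdots\Pi_{-I_l}\,Y
\]
with $X,Y$ invertible, and $X=1$ if $k=1$. Consecutive projections have non-orthogonal ranges, so $\hat B_1(w)$ has rank one. By symmetry $\hat B_1$ vanishes nowhere, which forces $b$ to be the function defined above. The sphere of $a_1$ is read from $B_1^s$. At the corresponding point $w$, the range of $\hat B_1(w)$ is that of $\Pi_{-I_1}$, and this determines $a_1$. We cancel $M_{a_1}$ and repeat.
\end{proof}

We also need Carath\'eodory's approximation theorem. It follows from the Schur algorithm (for the quaternionic version see \cite{ACS2}), and we include the short proof.

\begin{lem}\label{cara}
Let $g$ be regular with $|g|\le1$. For every $n\ge0$ there are a finite Blaschke product $B$ and a constant $u$, $|u|=1$, such that $g-Bu=O(q^n)$ at $0$.
\end{lem}
\begin{proof}
By Corollary \ref{charB} it suffices to find an inner function $U$, regular on a ball of radius greater than $1$, with $g-U=O(q^n)$. For $n=0$ take $U=1$. Assume the claim for $n$. If $|g(0)|=1$, then $g$ is constant and we take $U=g$. Otherwise, multiplying on the right by a constant, we may assume $g(0)=c\in[0,1)$.

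For $-1<t<1$ the map $\Phi_t(A)=(A+t)(1+tA)^{-1}$ preserves contractions and unitary matrices, because
\[
(1+tA)^\dagger(1+tA)-(A+t)^\dagger(A+t)=(1-t^2)(1-A^\dagger A).
\]
It commutes with $\sharp$, and its inverse is $\Phi_{-t}$. By the Schwarz lemma, $\Phi_{-c}(\hat g)=z\hat g_1$ with $|g_1|\le1$. If $U_1$ approximates $g_1$ to order $n$, then $\hat U=\Phi_c(z\hat U_1)$ defines an approximation of $g$ to order $n+1$.
\end{proof}

\section{Product integrals}\label{integrals}

A zero-free function is far from being determined by its symmetrization. The missing information lies in the group
\[
\G=\{W\in N(\B):\ W^s=1,\ W(0)=1\},
\]
in which the inverse of $W$ is $W^c$. We begin by attaching a measure to each of its elements.

For $W\in\G$ the function $\ell_W=\log\|\hat W\|$ is subharmonic and invariant under $z\mapsto\bar z$. It is nonnegative because $\det\hat W=1$, and it has a harmonic majorant because $W\in N(\B)$.

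\begin{defn}
We denote by $\rho_W$ the positive measure on $[0,\pi]$ such that $P[\rho_W]$ is the least harmonic majorant of $\ell_W$, and by $\tau(W)$ its total mass.
\end{defn}

\begin{lem}\label{rho}
Let $V,W\in\G$.
\begin{enumerate}
\item[(a)] $\rho_{W^c}=\rho_W$ and $\rho_{V*W}\le\rho_V+\rho_W$. Moreover $\rho_W=0$ if and only if $W=1$.
\item[(b)] As $r\to1^-$, the measures $\pi^{-1}\ell_W(re^{i\theta})d\theta$ on $[0,\pi]$ converge weak$^*$ to $\rho_W$, and $\ell_W(re^{i\theta})\to\pi\rho_W'(\theta)$ almost everywhere.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\ell_{W^c}=\ell_W$ and $\ell_{V*W}\le\ell_V+\ell_W\le P[\rho_V+\rho_W]$. If $\rho_W=0$, then $|W|\le1$, and $W=1$ by Remark \ref{rigid}. This proves (a). Since the majorant is the least one, the circular means of the nonnegative function $P[\rho_W]-\ell_W$ tend to $0$. This gives the first claim in (b). The same function has radial limits almost everywhere, and they vanish by Fatou's lemma.
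\end{proof}

\begin{defn}
A \emph{chain} is a triple $\ch=(L,\vartheta,\gamma)$, where $0\le L<+\infty$, the function $\vartheta:(0,L)\to[0,\pi]$ is nondecreasing, and $\gamma:[0,L]\to\IIm\HH$ is Lipschitz with $\gamma(0)=0$. Functions $\vartheta$ that agree almost everywhere are identified. We write $\lambda_\ch=\vartheta_*(dt)$ for the image of Lebesgue measure under $\vartheta$. The \emph{product integral} of $\ch$ is
\begin{equation}\label{W}
W[\ch](q)=1+\sum_{n\ge1}\ \int\limits_{0<t_1<\dots<t_n<L}D_{\vartheta(t_1)}(q)\cdots D_{\vartheta(t_n)}(q)\,\dot\gamma(t_1)\cdots\dot\gamma(t_n)\,dt_1\cdots dt_n .
\end{equation}
\end{defn}

Since $|D_\theta(q)|\le2|q|/(1-|q|)$, the series converges locally uniformly to a regular function. We denote by $W_{t,t'}$ the same series over the interval $(t,t')$, and put $W_t=W_{0,t}$. For fixed $z$, the matrix $Y(t)=\hat W_t(z)$ solves
\begin{equation}\label{ode}
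\dot Y=YA,\qquad Y(0)=1,\qquad A(t)=D_{\vartheta(t)}(z)\,\chi(\dot\gamma(t)).
\end{equation}
In particular $W_{t'}=W_t*W_{t,t'}$. The next lemma applies to each $W_{t,t'}$ as well, by restricting the chain.

\begin{lem}\label{basic}
For every chain, $W=W[\ch]$ belongs to $\G$, and
\begin{equation}\label{upper}
W'(0)=2\int_0^L\sin\vartheta(t)\,\dot\gamma(t)\,dt,\qquad \rho_W\le\vartheta_*\big(\mathbf 1_{\{0<\vartheta<\pi\}}|\dot\gamma|\,dt\big).
\end{equation}
If $\vartheta_n\to\vartheta$ almost everywhere and $\gamma_n\to\gamma$ uniformly, with bounded Lipschitz constants, then $W[(L,\vartheta_n,\gamma_n)]\to W$ locally uniformly.
\end{lem}
\begin{proof}
The values $W(0)=1$ and $W'(0)$ are read from \eqref{W}. The matrix $A$ in \eqref{ode} has trace zero, so $W^s=1$. Also $A+A^\dagger=2i\IIm D_\vartheta(z)\,\chi(\dot\gamma)$. Gronwall's inequality, applied to $|\xi Y|^2$ for unit rows $\xi$, gives
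\[
\log\|\hat W(z)\|\le\int_0^L|\IIm D_{\vartheta(t)}(z)|\,|\dot\gamma(t)|\,dt\le P[\sigma](z),
\]
where $\sigma$ is the measure on the right of \eqref{upper}. Here we used \eqref{CD} and $D_0=D_\pi=0$. So $|e_{-\sigma}W|\le1$, whence $W\in\G$ and $\rho_W\le\sigma$.

For the last claim fix $z$. The coefficients $A_n$ are bounded and converge weak$^*$ to $A$ in $L^\infty(0,L)$. The solutions $Y_n$ are uniformly Lipschitz, and every uniform limit of a subsequence solves $Y(t)=1+\int_0^tYA$. Hence $Y_n\to Y$. The convergence is locally uniform in $z$ by Vitali's theorem.
\end{proof}

We now show that every element of $\G$ comes from a chain for which the estimate \eqref{upper} is an equality.

\begin{pro}\label{exist}
For every $W\in\G$ there is a chain $\ch$ with $W=W[\ch]$, $0<\vartheta<\pi$, $|\dot\gamma|=1$ almost everywhere, and $\lambda_\ch=\rho_W$. In particular $L=\tau(W)$.
\end{pro}
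\begin{proof}
We may assume $L:=\tau(W)>0$. The function $g=e_{-\rho_W}W$ has no zeros, $|g|\le1$, and $g(0)=e^{-L}$. Apply Lemma \ref{cara} with $n\ge1$. Since $g(0)>0$, the constant $u$ equals $1$. We obtain finite Blaschke products $B_n$ that converge to $g$ locally uniformly and satisfy $B_n(0)=e^{-L}$. By Corollary \ref{charB} we can write, omitting the index $n$ from the factors,
\[
B_n=M_{a_1}*\dots*M_{a_K},\qquad a_k=e^{-\delta_k}e^{I_k\theta_k},\qquad 0\le\theta_1\le\dots\le\theta_K\le\pi,\qquad\sum_k\delta_k=L .
\]
Hurwitz's theorem, applied to $B_n^s\to g^s$, shows that $\varepsilon_n=\max_k\delta_k$ tends to $0$.

For $w=e^{-\delta+i\theta}$ we have $m_w=\exp(-\delta k_\theta)+O(\delta^2)$, uniformly in $\theta$ and locally uniformly on $\D$. Moreover $k_\theta\Pi_I+k_{-\theta}\Pi_{-I}=C_\theta-D_\theta\chi(I)$. So \eqref{Ma} gives
\[
\hat M_{a_k}=\exp\big(-\delta_kC_{\theta_k}+\delta_kD_{\theta_k}\chi(I_k)\big)+O(\delta_k^2),
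\]
and both $\hat M_{a_k}$ and the exponential are contractions. Divide $(0,L)$ into consecutive intervals of lengths $\delta_k$. Define a chain $\ch_n$ by setting $\vartheta_n=\theta_k$ and $\dot\gamma_n=I_k$ on the $k$-th interval. Replacing one factor at a time, we get
\[
B_n=\exp\Big(-\int_0^LC_{\vartheta_n(t)}\,dt\Big)W[\ch_n]+O(L\varepsilon_n)
\]
locally uniformly.

By the theorems of Helly and Arzel\`a--Ascoli, along a subsequence $\vartheta_n\to\vartheta$ pointwise and $\gamma_n\to\gamma$ uniformly. The limit is a chain $\ch$ with $|\dot\gamma|\le1$, and Lemma \ref{basic} yields
\[
e_{-\rho_W}W=g=e_{-\lambda_\ch}W[\ch].
\]
Taking symmetrizations we find $\lambda_\ch=\rho_W$, and then $W=W[\ch]$. Finally \eqref{upper} gives
\[
L=\tau(W)\le\int_{\{0<\vartheta<\pi\}}|\dot\gamma|\,dt .
\]
Thus $|\dot\gamma|=1$ and $0<\vartheta<\pi$ almost everywhere. By monotonicity the latter holds on all of $(0,L)$.
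\end{proof}

Where $\vartheta$ is constant, running along a path and then retracing it does not change the product integral. The following Lipschitz version of a notion from \cite{HL,BGLY} describes all cancellations of this kind.

\begin{defn}
A path $\gamma:[t,t']\to\IIm\HH$ is \emph{tree-like} if $\gamma=\psi\circ\varphi$, where $\varphi$ is a Lipschitz path in a real tree $T$ with $\varphi(t)=\varphi(t')$, and $\psi:T\to\IIm\HH$ is Lipschitz.

A chain is \emph{reduced} if $0<\vartheta<\pi$, $|\dot\gamma|=1$ almost everywhere, and there are no $t<t'$ such that $\vartheta$ is constant on $(t,t')$ and $\gamma|_{[t,t']}$ is tree-like.
\end{defn}

The last requirement is the continuous form of the condition $a_{n+1}\ne\bar a_n$. It is automatic when $\lambda_\ch$ has no atoms, and also when $\gamma$ is injective.

\begin{lem}\label{treelike}
If $\vartheta\equiv\alpha$ on $(t,t')$ and $\gamma|_{[t,t']}$ is tree-like, then $W_{t,t'}=1$.
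\end{lem}
\begin{proof}
Consider product integrals with the constant angle $\alpha$. They are unchanged by translations and increasing affine reparametrizations of the path, and they are multiplicative under concatenation. By \eqref{W}, reversing the path replaces $W$ by its inverse $W^c$.

Write $\gamma=\psi\circ\varphi$ on $[t,t']$. For $x,y\in T$ let $V(x,y)$ be the product integral along the image under $\psi$ of the geodesic from $x$ to $y$. Splitting the geodesics at the median of $x,y,y'$ shows that $V(x,y)*V(y,y')=V(x,y')$. Let $\varphi_n$ interpolate $\varphi$ at $n+1$ equally spaced points of $[t,t']$ by geodesics of constant speed. The product integral along $\psi\circ\varphi_n$ is $V(\varphi(t),\varphi(t'))=1$. These paths converge uniformly to $\gamma$ with bounded Lipschitz constants, so Lemma \ref{basic} applies.
\end{proof}

To prove that no other cancellation occurs, we find a real tree inside $\G$. For $0<\alpha<\pi$ set
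\[
\G_\alpha=\{W\in\G:\ \rho_W\text{ is concentrated at }\alpha\},\qquad d(V,W)=\tau(V^c*W).
\]
By Lemma \ref{rho}, $\G_\alpha$ is a group and $d$ is a left invariant metric on it.

\begin{pro}\label{tree}
The space $(\G_\alpha,d)$ is a real tree, and $\psi(W)=W'(0)/(2\sin\alpha)$ defines a $1$-Lipschitz map $\psi:\G_\alpha\to\IIm\HH$.
\end{pro}
\begin{proof}
Let $W\in\G_\alpha$. The chain given by Proposition \ref{exist} has $\vartheta\equiv\alpha$ and $L=d(1,W)$. By \eqref{upper}, $t\mapsto W_t$ is a $1$-Lipschitz path in $\G_\alpha$ from $1$ to $W$, so it is a geodesic. By left invariance, $\G_\alpha$ is a geodesic space. Moreover $\psi(W)=\gamma(L)$ is imaginary and has modulus at most $\tau(W)$. Since $\psi(V*W)=\psi(V)+\psi(W)$, the map $\psi$ is $1$-Lipschitz.

Next, any $2\times2$ matrices $X,Y,Z$ with $\det Y=1$ satisfy
\begin{equation}\label{ptolemy}
\|XY\|\,\|YZ\|\le\|XYZ\|\,\|Y\|+\|X\|\,\|Z\| .
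\end{equation}
Indeed, choose unit rows $\xi,\xi'$ and unit columns $\eta,\eta'$ with $|\xi XY\eta'|=\|XY\|$ and $|\xi'YZ\eta|=\|YZ\|$. Then
\[
(\xi XYZ\eta)(\xi'Y\eta')-(\xi XY\eta')(\xi'YZ\eta)=\det\left[\begin{pmatrix}\xi X\\ \xi'\end{pmatrix}Y\begin{pmatrix}Z\eta&\eta'\end{pmatrix}\right],
\]
and the determinant has modulus at most $\|X\|\|Z\|$ by Hadamard's inequality.

Take $V_0,\dots,V_3\in\G_\alpha$. Put $\ell_{kl}=\ell_{V_k^c*V_l}$, $d_{kl}=d(V_k,V_l)$ and $m=\max\{d_{01}+d_{23},\,d_{03}+d_{12}\}$. By definition $\ell_{kl}\le d_{kl}\RRe C_\alpha$. Applying \eqref{ptolemy} to the matrices of $V_0^c*V_1$, $V_1^c*V_2$ and $V_2^c*V_3$, we get
\[
\ell_{02}+\ell_{13}\le\log2+m\RRe C_\alpha\qquad\text{on }\D .
\]
By Lemma \ref{rho}(b), with $\delta_\alpha$ the unit mass at $\alpha$, this implies
\[
(d_{02}+d_{13})\,\delta_\alpha\le\frac{\log2}{\pi}\,d\theta+m\,\delta_\alpha .
\]
Hence $d_{02}+d_{13}\le m$, and Theorem \ref{fourpoint} applies.
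\end{proof}

\begin{pro}\label{constant}
A reduced chain with $\vartheta\equiv\alpha$ is determined by $\alpha$ and by its product integral $W$. Its length is $L=\tau(W)$.
\end{pro}
\begin{proof}
By \eqref{upper}, $\varphi(t)=W_t$ is a $1$-Lipschitz path in the tree $\G_\alpha$, and $\psi\circ\varphi=\gamma$. If $\varphi(t)=\varphi(t')$ for some $t<t'$, then $\gamma|_{[t,t']}$ is tree-like, which is excluded. So $\varphi$ is injective, and it is a homeomorphism onto the unique arc from $1$ to $W$.

Put $\kappa(t)=d(1,\varphi(t))$. For $t<t'$ we then have $d(\varphi(t),\varphi(t'))=\kappa(t')-\kappa(t)$, and therefore
\[
|\gamma(t')-\gamma(t)|\le\kappa(t')-\kappa(t)\le t'-t .
\]
Since $|\dot\gamma|=1$ almost everywhere, $\kappa(t)=t$. Thus $L=\tau(W)$ and $\varphi$ is the unit speed geodesic from $1$ to $W$. This determines $\gamma=\psi\circ\varphi$.
\end{proof}

\begin{teo}\label{bijection}
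The map $\ch\mapsto W[\ch]$ is a bijection from the set of reduced chains onto $\G$. For every reduced chain, $\rho_{W[\ch]}=\lambda_\ch$.
\end{teo}
\begin{proof}
The chain of Proposition \ref{exist} is reduced. Otherwise Lemma \ref{treelike} would give $W=W_{0,t}*W_{t',L}$ for some $t<t'$, and then $\tau(W)\le L-(t'-t)<L$. It remains to show that a reduced chain is determined by $W=W[\ch]$; the equality of the measures then follows from Proposition \ref{exist}.

Write $\lambda=\lambda_\ch$. For $0<\alpha<\pi$ put $t^-(\alpha)=\lambda([0,\alpha))$ and $t^+(\alpha)=\lambda([0,\alpha])$. Then $\vartheta<\alpha$ on $(0,t^-)$, $\vartheta=\alpha$ on $(t^-,t^+)$, and $\vartheta>\alpha$ on $(t^+,L)$.

We claim that $W_{t^-(\alpha)}$ and $W_{t^+(\alpha)}$ depend only on $W$ and $\alpha$. Let $J$ be $[0,\alpha)$ or $[0,\alpha]$, respectively. Cutting two reduced chains for $W$ at the corresponding times gives $W=X*Y=X_1*Y_1$. By \eqref{upper}, the measures $\rho_X,\rho_{X_1}$ are concentrated on $J$, and $\rho_Y,\rho_{Y_1}$ on its complement. The function $Q=X_1^c*X=Y_1*Y^c$ satisfies both
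\[
\rho_Q\le\rho_{X_1}+\rho_X\qquad\text{and}\qquad\rho_Q\le\rho_{Y_1}+\rho_Y .
\]
So $\rho_Q=0$ and $Q=1$, which proves the claim.

It follows that $W$ determines $W_{t^-(\alpha),t^+(\alpha)}$. By Proposition \ref{constant}, it determines $\lambda(\{\alpha\})$ and the function $t\mapsto\dot\gamma(t^-(\alpha)+t)$ on $(0,\lambda(\{\alpha\}))$. It also determines the $\IIm\HH$-valued measure $\nu=\vartheta_*(\dot\gamma\,dt)$ on $(0,\pi)$, because
\[
W_{t^+(\alpha)}'(0)=2\int_{(0,\alpha]}\sin\theta\,d\nu(\theta)\qquad(0<\alpha<\pi).
\]
Let $\Omega\subset(0,\pi)$ be the set of points that are not atoms of $\lambda$. If $\vartheta(t)\in\Omega$, then $t=t^+(\vartheta(t))$. Choosing a Borel version of $\dot\gamma$ with values in $\s$, we get $d\nu=\dot\gamma(t^+(\theta))\,d\lambda$ on $\Omega$. Hence
\begin{equation}\label{polar}
\lambda=|\nu|\ \text{ on }\Omega,\qquad \dot\gamma=\frac{d\nu}{d\lambda}\circ\vartheta\ \text{ almost everywhere on }\vartheta^{-1}(\Omega).
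\end{equation}
So $W$ determines all of $\lambda$, and with it $L$ and the nondecreasing function $\vartheta$. Finally, $\dot\gamma$ is determined on $\vartheta^{-1}(\Omega)$ by \eqref{polar}, and it was determined above on the countably many remaining intervals.
\end{proof}

\section{Factorization theorems}\label{factorization}

The uniqueness of the factors rests on the following cancellation property.

\begin{lem}\label{cancel}
Let $X,Y,X_1,Y_1\in N^+(\B)$ be normalized, with $X*Y=X_1*Y_1$ and $X^s=X_1^s$. Assume that the classical inner factors of $X^s$ and $Y^s$ are relatively prime, and that either $X,X_1$ or $Y,Y_1$ are both inner. Then $X=X_1$ and $Y=Y_1$.
\end{lem}
\begin{proof}
Consider the meromorphic matrix function $Q=\hat X_1^{-1}\hat X=\hat Y_1\hat Y^{-1}$. Each of its entries has the form $g/X^s=h/Y^s$ with $g,h\in N^+$. Since $gY^s=hX^s$, the inner factor of $X^s$ divides $g$, and the entry is in $N^+$. So $Q=\hat V$ with $V\in N^+(\B)$. Moreover $Q$ is unitary on $\T$ and $\det Q=1$. By Remark \ref{rigid}, $V$ is a constant of modulus $1$, and normalization forces $V=1$.
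\end{proof}

\begin{teo}\label{ESB}
Let $f\not\equiv0$ belong to $H^p(\B)$ for some $0<p\le+\infty$, or more generally to $N^+(\B)$. There exist an outer function $E$ and a singular function $S$, both positive at $0$, a Blaschke product $B$ and a constant $u$ with $|u|=1$, such that
\[
f=E*S*B\,u .
\]
They are uniquely determined by $f$. Existence and uniqueness hold likewise for each of the other five orders of the three factors.

In every order, $f^s=E^sS^sB^s$ is the classical canonical factorization of $f^s$, and $E\in H^p(\B)$ if and only if $f\in H^p(\B)$. When $E$ is the first factor, $|\tilde E|=|\tilde f|$ almost everywhere and $\|E\|_p=\|f\|_p$.
\end{teo}
\begin{proof}
The constant $u$ is determined by the first nonzero coefficient of $f$, so we may assume that $f$ is normalized and $u=1$. Write $f=E*U$ as in Proposition \ref{EU}. Proposition \ref{extract} applied to $U$ gives the order $E,B,S$. Applying it to $U^c$ and conjugating gives the order $E,S,B$, by Corollary \ref{charB}. If we first write $f=B*h$ and then apply Proposition \ref{EU} to the zero-free function $h$, we get the order $B,E,S$. The three reversed orders follow by factoring $f^c$ and conjugating.

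In any such factorization, $E^s$ is outer, $S^s$ is singular and $B^s$ is a Blaschke product, and all three are normalized. So they are the canonical factors of $f^s$. Given two factorizations in the same order, apply Lemma \ref{cancel} with $X$ the first factor and $Y$ the product of the other two; one of $X$ and $Y$ is inner. A second application, to the two remaining factors, proves uniqueness.

Since $\hat S$ and $\hat B$ are unitary on $\T$, we have $\|\hat E\|=\|\hat f\|$ there, and also $\hat E\hat E^\dagger=\hat f\hat f^\dagger$ when $E$ comes first. The last claims follow from \eqref{smirnov} and the discussion preceding it.
\end{proof}

\begin{oss}
By Corollary \ref{charB}, $B_1=\bar u*B*u$ is a Blaschke product, and $f=E*(Su)*B_1$. This is the factorization of \cite{dFGS}, without the assumption that $f$ preserves a slice.
\end{oss}

We now turn to the explicit form of the factors.

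\begin{teo}\label{zerofree}
The formula
\[
h=e_\mu\,W[\ch]
\]
is a bijection between the pairs $(\mu,\ch)$, where $\mu$ is a finite real measure on $[0,\pi]$ and $\ch$ is a reduced chain, and the zero-free functions $h\in N(\B)$ with $h(0)>0$. With $\lambda=\lambda_\ch$, for almost every $\theta\in(0,\pi)$ we have
\begin{equation}\label{bdry}
\max_{I\in\s}|\tilde h(e^{I\theta})|=e^{\pi(\mu'(\theta)+\lambda'(\theta))},\qquad
\min_{I\in\s}|\tilde h(e^{I\theta})|=e^{\pi(\mu'(\theta)-\lambda'(\theta))}.
\end{equation}
Furthermore:
\begin{enumerate}
\item[(a)] $|h|\le1$ on $\B$ if and only if $\mu+\lambda\le0$;
\item[(b)] $h\in N^+(\B)$ if and only if $(\mu+\lambda)_{\sing}\le0$;
\item[(c)] $h$ is outer if and only if $\mu$ and $\lambda$ are absolutely continuous;
\item[(d)] $h$ is singular if and only if $\mu$ is a singular measure and $\lambda\le-\mu$.
\end{enumerate}
\end{teo}
\begin{proof}
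Given $h$, there is a unique $\mu$ with $h^s=e_{2\mu}$, and it is the only measure for which $W=e_{-\mu}h$ belongs to $\G$. So the first claim follows from Theorem \ref{bijection}, which also gives $\rho_W=\lambda$. Now $\log\|\hat h\|=P[\mu]+\ell_W$. Together with Lemma \ref{rho}(b) and \eqref{maxmin}, this yields \eqref{bdry}. It also shows that the least harmonic majorant of $\log\|\hat h\|$ is $P[\mu+\lambda]$, which proves (a).

If $h\in N^+(\B)$, then $|e_{-\sigma}h|\le1$ for some absolutely continuous $\sigma$, and (a) gives $\mu+\lambda\le\sigma$. Conversely, by (a), $h$ is the product of $e_{\mu+\lambda}$ and a bounded function, and $e_{\mu+\lambda}\in N^+$ when $(\mu+\lambda)_{\sing}\le0$. This proves (b).

By Proposition \ref{EU}, $h$ is outer if and only if $h\in N^+(\B)$ and $\mu_{\sing}=0$. Since $\lambda\ge0$, (c) follows from (b). Finally, $h$ is inner if and only if $|h|\le1$ on $\B$ and $|h^s|=1$ almost everywhere on $\T$. These conditions mean $\mu+\lambda\le0$ and $\mu'=0$, which is (d).
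\end{proof}

For outer functions the chain can be parametrized by the angle itself. This gives the analogue of the classical integral formula.

\begin{coro}\label{outerformula}
For $\omega\in L^1((0,\pi),\HH)$ write $\omega_0=\RRe\omega$ and $\omega_1=\omega-\omega_0$, and set
\[
E_\omega=\exp\Big(\int_0^\pi C_\theta\,\omega_0(\theta)\,d\theta\Big)\Big(1+\sum_{n\ge1}\ \int\limits_{0<\theta_1<\dots<\theta_n<\pi}\!\!D_{\theta_1}\cdots D_{\theta_n}\,\omega_1(\theta_1)\cdots\omega_1(\theta_n)\,d\theta_1\cdots d\theta_n\Big).
\]
Then $\omega\mapsto E_\omega$ is a bijection from $L^1((0,\pi),\HH)$ onto the outer functions that are positive at $0$. Moreover $E_\omega\in H^p(\B)$ if and only if $e^{\pi(\omega_0+|\omega_1|)}\in L^p(0,\pi)$.
\end{coro}
\begin{proof}
Given $\omega_1$, let $\lambda=|\omega_1|d\theta$, let $L$ be its mass, and let $\vartheta$ be the nondecreasing function on $(0,L)$ with $\vartheta_*(dt)=\lambda$. It is strictly increasing, so $\dot\gamma=(\omega_1/|\omega_1|)\circ\vartheta$ defines a reduced chain $\ch$, with $\vartheta_*(\dot\gamma\,dt)=\omega_1d\theta$. By \eqref{polar}, each reduced chain with absolutely continuous $\lambda_\ch$ arises in this way from exactly one $\omega_1$. The substitution $\theta_k=\vartheta(t_k)$ in \eqref{W} shows that $E_\omega=e_\mu W[\ch]$ with $\mu=\omega_0\,d\theta$. Now apply Theorem \ref{zerofree} and \eqref{smirnov}.
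\end{proof}

\begin{oss}
The function $h=e_\mu W[\ch]$ preserves the slice $L_I$ if and only if $I^{-1}*h*I=h$. This operation replaces $\gamma$ by $I^{-1}\gamma I$. By uniqueness, $h$ preserves $L_I$ exactly when $\gamma$ lies on the line $\rr I$. In that case the series \eqref{W} is an ordinary exponential, and we recover the classical formulas.

At the other extreme, fix $0<\alpha<\pi$ and $m>0$. The singular functions with $S(0)>0$ and $S^s=\exp(-2mC_\alpha)$ correspond bijectively to the unit speed paths in $\rr^3$ that start at $0$, have length at most $m$, and contain no tree-like piece. For $\alpha=0$ or $\alpha=\pi$ the only such function is $\exp(-mC_\alpha)$, because $\lambda$ never charges these two points.
\end{oss}

We can now collect all the parameters.

\begin{teo}\label{main}
Every nonzero $f\in N(\B)$ has exactly one representation
\[
f=e_\mu\,b\;W[\ch]*\big(M_{a_1}*M_{a_2}*\cdots\big)\,u ,
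\]
where $\mu$ is a finite real measure on $[0,\pi]$, $b$ is a normalized classical Blaschke product with real coefficients, $\ch$ is a reduced chain, $(a_n)$ is a reduced sequence and $|u|=1$. Every choice of these data defines a nonzero function of $N(\B)$. For $0<p\le+\infty$, this function belongs to $H^p(\B)$ if and only if
\[
(\mu+\lambda_\ch)_{\sing}\le0\qquad\text{and}\qquad e^{\pi(\mu'+\lambda_\ch')}\in L^p(0,\pi).
\]
\end{teo}
\begin{proof}
As before we may assume that $f$ is normalized. Applying Proposition \ref{extract} to $f^c$ and conjugating, we get $f=h*B$. Here $B$ is a Blaschke product, $h\in N(\B)$ has no zeros and $h(0)>0$. Moreover $h\in N^+(\B)$ if and only if $f\in N^+(\B)$.

Let $f=h_1*B_1$ be another such factorization. Then $B^s=B_1^s$, since both are formed with the zeros of $f^s$, and so $h^s=h_1^s$. Choose a normalized, zero-free, slice preserving $\phi$ such that $\phi h$ and $\phi h_1$ are bounded. Lemma \ref{cancel}, applied to $(\phi h)*B=(\phi h_1)*B_1$, gives $h=h_1$ and $B=B_1$.

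Theorem \ref{zerofree} and Proposition \ref{normalB} now give the representation, its uniqueness and its converse. Since $\|\hat f\|=\|\hat h\|$ on $\T$, the description of $H^p(\B)$ follows from \eqref{smirnov}, \eqref{bdry} and Theorem \ref{zerofree}(b).
\end{proof}

\end{document}
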